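\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Theorem}

\newcommand{\bdd}{\partial}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Prime decompositions of surfaces in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1970 Y. Tsukui \cite{Ts} raised the question of whether a closed surface in $S^3$ is a connected sum of prime surfaces in only one way, and proved that it is in genus $2$. We show that uniqueness holds in genus $3$ and fails in every higher genus, even for boundaries of handlebodies. We also account for all of the failure: any two decompositions differ by passing unknotted tori between the summands. In particular a surface with no unknotted summand factors uniquely. Finally we determine which surfaces can be cancelled from a connected sum.
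\end{abstract}

\maketitle

By Waldhausen's theorem \cite{Wa}, a genus $g$ Heegaard surface in $S^3$ is the connected sum of $g$ unknotted tori. The spheres that exhibit this decomposition are far from unique, and Powell \cite{Po} proposed a short list of motions that should lead from any one choice to any other. Freedman and Scharlemann \cite{FS1} confirmed this in genus $3$. Along the way they recast Powell's motions as bubble moves and eyeglass twists, which make sense for any Heegaard splitting. Iguchi \cite{Ig} has recently announced a proof of Powell's conjecture in all genera. We neither use that work nor add to it.

For a knotted surface there is a more basic question to settle first. Every closed surface in $S^3$ is a connected sum of prime ones. Before asking how two such decompositions are related, one wants to know whether they have the same summands. For knots this is Schubert's theorem and for $3$-manifolds it is Milnor's. For surfaces the question goes back to Tsukui \cite{Ts} and Suzuki \cite{Su}, who obtained uniqueness in genus $2$ and in some other special cases. As far as we know it has been open since, even for surfaces that bound a handlebody. Here is the answer; the terms are defined in Section \ref{sect:compose}.

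\begin{mainthm}
\begin{enumerate}
\item Every surface of genus at most $3$ in $S^3$ has a unique prime decomposition. For each $g \geq 4$ there is a surface of genus $g$ that does not.
\item If one prime decomposition of a surface contains no unknotted torus, there is no other. In general, any two decompositions differ by transfers of unknotted tori between summands.
\item For every $k \geq 1$ there is a surface with two prime decompositions whose lengths differ by $k$.
\item A surface can be cancelled from every equation between connected sums if and only if it has the least genus in its stable equivalence class. Some knotted primes cannot be cancelled.
\end{enumerate}
\end{mainthm}

All of our examples bound a handlebody on one side, so the theorem also settles the problem for handlebody-knots.

The plan is to view an arbitrary surface as a Heegaard surface of a canonical submanifold of $S^3$. The submanifold comes from compressing as far as possible on each side, a familiar device \cite{Bo}, \cite{CG}. The hard $3$-manifold topology is then imported. The main input is the analysis, in terms of bubbles and eyeglasses, of how a Heegaard surface can meet a sphere \cite{Sc}, \cite{FS2}. The closest earlier result to part (2) is Bachman's theorem \cite{Ba} that an unstabilized Heegaard splitting of a closed manifold is uniquely a sum of splittings of prime manifolds; see also the proof of Gordon's conjecture by Qiu and Scharlemann \cite{QS}. The examples rest on the non-uniqueness of Heegaard splittings of knot exteriors. Such a splitting, regarded as a surface in $S^3$, forgets the knot. We make it remember the knot by drilling one extra hole.

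\section{Composing surfaces} \label{sect:compose}

We work smoothly. A {\em surface} is a closed connected surface $F \subset S^3$ together with a naming of its two sides as the inside $A$ and the outside $B$. We write $F = F'$ if an orientation-preserving diffeomorphism of $S^3$ carries $A$ to $A'$. This is the same as ambient isotopy.

To form $F \cs F'$, remove from each of two copies of $S^3$ a small ball meeting the surface in a disk, and glue what remains so that orientations and sides match. The operation is commutative and associative, and it adds the genus $g(F)$. Let $T_1$ be the unknotted torus and $T_k$ the sum of $k$ copies of it. Thus $T_0$ is the sphere, which is the unit.

\begin{defin}
A surface of positive genus is {\em prime} if it is not the sum of two surfaces of positive genus. A prime other than $T_1$ is {\em knotted}. Surfaces $F, F'$ are {\em stably equivalent} if $F \cs T_j = F' \cs T_k$ for some $j, k \geq 0$.
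\end{defin}

By induction on genus, every surface is a sum of primes. The statement at issue is the following.

\begin{conj}[Unique factorization] \label{conj:unique}
The prime summands of a surface are unique up to order.
\end{conj}

Both $A$ and $B$ are irreducible, by Alexander's theorem. According to Bonahon \cite[\S 2]{Bo} there is therefore a compression body $W_A \subset A$, unique up to isotopy, such that $\bdd_+ W_A = F$ and each component of the closure of $A - W_A$ has incompressible boundary and is not a ball. Define $W_B \subset B$ in the same way. We call the components of the closures of $A - W_A$ and $B - W_B$ the {\em cores} of $F$, and label each by the side on which it lies. Each core has connected boundary, because closed surfaces separate $S^3$ and $W_A \cup W_B$ is connected.

\begin{defin}
A {\em core system} is a finite family of disjoint compact connected $3$-manifolds in $S^3$, each labelled $A$ or $B$. We require that each has connected incompressible boundary and that none is a ball. The {\em exterior} $N$ of the system is the closure of its complement. The system is {\em split} if $N$ is reducible, that is, if some sphere in $N$ has cores on both sides.

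A {\em splitting} of $N$ is a Heegaard splitting $N = W_A \cup W_B$ in which $\bdd_- W_A$ is the boundary of the cores labelled $A$ and $\bdd_- W_B$ is the boundary of the cores labelled $B$.
\end{defin}

So every surface is a splitting surface for the exterior of its own cores.

\begin{lemma} \label{lemma:dictionary}
\begin{enumerate}
\item Every splitting surface for the exterior of a core system has that system as its cores. Two surfaces are equal if and only if some orientation-preserving diffeomorphism of $S^3$ matches both their labelled cores and their splittings.
\item The cores of $F \cs F'$ are the cores of $F$ and those of $F'$, lying in disjoint balls. Its splitting is the connected sum of the two splittings.
\item Two surfaces are stably equivalent if and only if their core systems are isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates the uniqueness of $W_A$ and $W_B$. For (2), take the two summing balls in the exteriors of the cores. The result is a splitting of the exterior of all the cores together, and (1) applies. In particular, adding $T_1$ leaves the cores alone and stabilizes the splitting. This gives one direction of (3). The other is the Reidemeister--Singer theorem: two Heegaard splittings of $N$ that partition $\bdd N$ in the same way have isotopic stabilizations.
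\end{proof}

\begin{lemma} \label{lemma:prime}
A genus $g$ surface without cores is $T_g$. A surface with cores is prime if and only if its core system is not split and its splitting is not stabilized.
\end{lemma}

\begin{proof}
The first sentence is Waldhausen's theorem. Suppose $F$ has cores. If they are split, Haken's lemma (see \cite{CG}) gives an essential sphere in $N$ that meets $F$ in one circle. Both of the resulting summands have cores, so both have positive genus. If the splitting is stabilized, then $F = F' \cs T_1$, where $F'$ has cores and so has positive genus.

Conversely, suppose that the cores are not split and that $F$ is the sum of two surfaces of positive genus. By Lemma \ref{lemma:dictionary}(2) one summand has no cores. It is then $T_k$ for some $k \geq 1$, and the splitting is stabilized.
\end{proof}

Call a surface a {\em block} if its core system is non-empty and not split. By destabilizing as often as possible we see that the blocks are exactly the surfaces $F \cs T_k$, with $F$ a knotted prime and $k \geq 0$. Hence every surface with cores is a sum of blocks.

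\section{Powell-like moves on a knotted surface} \label{sect:moves}

Let $F$ be a surface and $N$ the exterior of its cores. We need three operations. The first and third are taken from \cite[\S 2]{FS1}, and the second from \cite{FS2}.

\begin{enumerate}
\item Let $D \subset S^3$ be a ball whose boundary lies in $N$ and meets $F$ in one circle. Regard $D$ as small and carry it around a loop in the rest of $F$, back to where it started. The result is a diffeomorphism of $(S^3, F)$ called a {\em bubble move}. Here we allow $D$ to contain cores.

\item A disjoint union $E$ of essential spheres and essential properly embedded disks in $N$ is {\em aligned} if each of its components meets $F$ transversely in a single circle. Let $D$ be a ball as in (1) that contains no cores and misses $E$. By Lemma \ref{lemma:prime} it contains a summand $T_k$. A {\em bubble pass} pushes a component of $E$ across $D$, along an arc of $F$ joining the two.

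\item An {\em eyeglass} consists of disjoint disks in $W_A$ and $W_B$, with boundaries on $F$, and an arc in $F$ joining these boundaries. It determines a diffeomorphism of $(N, F)$, the {\em eyeglass twist}, which is supported in a $3$-ball neighborhood of the eyeglass.
\end{enumerate}

The next theorem holds for general Heegaard splittings. We state it only for our manifolds $N$, in which every sphere separates and no boundary component is a sphere. By isotopy extension it makes no difference whether one moves $F$ or $E$, and we keep $F$ fixed.

\begin{thm} \label{thm:align}
\begin{enumerate}
\item {\em (Scharlemann \cite{Sc})} Every disjoint union of essential spheres and disks in $N$ is properly isotopic to an aligned one.
\item {\em (Freedman--Scharlemann \cite{FS2})} If two aligned systems are properly isotopic in $N$, then one is obtained from the other by a finite sequence of steps. Each step is an isotopy through aligned systems, a bubble pass, or the replacement of a system by its image under an eyeglass twist.
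\end{enumerate}
\end{thm}

An expression $F = G_1 \cs \cdots \cs G_n$ as a sum of blocks is exhibited by disjoint balls $D_1, \ldots, D_n$. Each sphere $S_i = \bdd D_i$ meets $F$ in one circle, $D_i$ contains the summand $G_i$ together with its cores, and the part of $F$ outside the balls is planar. Two such systems of spheres need not be isotopic in $N$, so Theorem \ref{thm:align} does not compare them directly. Bubble moves close this gap.

\begin{lemma} \label{lemma:slides}
Let $n \geq 2$, and let $D'_1, \ldots, D'_n$ be disjoint balls with boundaries in $N$ such that $D'_i$ contains the same cores as $D_i$. Then there is a diffeomorphism $h$ of $(N, F)$, fixing $\bdd N$, such that $h(S_1 \cup \cdots \cup S_n)$ is isotopic in $N$ to $\bdd D'_1 \cup \cdots \cup \bdd D'_n$.
\end{lemma}

\begin{proof}
Let $N^i$ be obtained from $N$ by replacing $N \cap D_i$ with a ball. Drag this ball around a loop in $N^i$, returning each of its points to its original position. The resulting diffeomorphism of $N - D_i$ extends by the identity over $N \cap D_i$, and the extension is called a {\em slide}. Each of our two systems of spheres exhibits the prime decomposition of $N$. It is a standard fact that any two such systems differ, up to isotopy, by a composition of slides (\cite[Appendix A]{Bo}, \cite{Mc}). So it suffices to show that every slide is isotopic to a diffeomorphism preserving $F$.

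Cap off $F - D_i$ with a disk. This gives a Heegaard surface of $N^i$, so the dragging loop is homotopic into it. Dragging along a loop in the surface is a bubble move, which preserves $F$. Draggings along homotopic loops differ, up to isotopy, by a power of the twist along the sphere $S_i$. That twist also preserves $F$, if we take it to rotate the circle $F \cap S_i$ within itself.
\end{proof}

\begin{defin}
A {\em transfer} changes a list of blocks by replacing two of its entries, of the form $G \cs T_1$ and $G'$, with $G$ and $G' \cs T_1$ respectively.
\end{defin}

A transfer does not change the sum of the list, or the core system of any entry. The entry $G \cs T_1$ may be expressible in this form in several ways, and any of them may be used.

\begin{thm} \label{thm:transfer}
Let $G_1, \ldots, G_n$ and $G'_1, \ldots, G'_m$ be blocks. Then
\[ G_1 \cs \cdots \cs G_n = G'_1 \cs \cdots \cs G'_m \]
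if and only if $m = n$ and, after reordering, the second list is obtained from the first by finitely many transfers.
\end{thm}

\begin{proof}
Suppose the sums are equal. By Lemma \ref{lemma:dictionary} we may regard them as two decompositions of one surface $F$ with one core system. Let them be exhibited by balls $D_i$ and $D'_j$. Since the core system of a block is not split, two cores lie in the same $D_i$ exactly when no sphere in $N$ separates them. The same holds for the $D'_j$. Hence $m = n$, and after reordering $D_i$ and $D'_i$ contain the same cores. If $n = 1$ there is nothing more to prove.

Otherwise take $h$ from Lemma \ref{lemma:slides} and extend it over the cores by the identity. The balls $h(D_i)$ exhibit the same list as the balls $D_i$. So we may assume that the two systems of spheres are isotopic in $N$.

Discard the last sphere from each system. What remains in each case is an aligned system of $n-1$ essential spheres. It cuts $S^3$ into $n$ pieces, and the summands of $F$ in these pieces form the given list. Join the two systems by a sequence of steps as in Theorem \ref{thm:align}(2). Every system in the sequence divides the cores in the same way, so it too determines a list of $n$ blocks. An isotopy through aligned systems does not change the list. Neither does an eyeglass twist, since it extends over the cores to a diffeomorphism of $(S^3, F)$. A bubble pass removes a summand $T_k$ from one entry and adds it to another, and this is $k$ transfers.
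\end{proof}

\begin{cor} \label{cor:unique}
Suppose that
\[ F_1 \cs \cdots \cs F_n \cs T_j = F'_1 \cs \cdots \cs F'_m \cs T_k, \]
where the $F_i$ and $F'_i$ are knotted primes. Then $m = n$ and, after reordering, each $F_i$ is stably equivalent to $F'_i$. If $j = 0$, then $k = 0$ and we can arrange that $F_i = F'_i$ for all $i$.
\end{cor}

\begin{proof}
If either of $n, m$ is zero there are no cores, so both are zero and $j = k$. Otherwise absorb $T_j$ into $F_1$ and $T_k$ into $F'_1$, and apply Theorem \ref{thm:transfer}. A transfer preserves the stable class of each entry. If $j = 0$, every entry of the first list is a knotted prime, so no transfer can be made. The two lists then agree. In particular $F'_1 \cs T_k$ is prime, and so $k = 0$.
\end{proof}

Call a surface {\em minimal} if it has the least genus in its stable class.

\begin{prop} \label{prop:cancel}
If $G$ is minimal and $F \cs G = F' \cs G$, then $F = F'$.
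\end{prop}

\begin{proof}
Each prime summand of a minimal surface is minimal, and hence knotted. Cancelling these one at a time, we may assume that $G$ is a knotted prime. If $F$ has no cores then neither does $F'$, and they are equal because they have the same genus.

Otherwise write $F$ and $F'$ as sums of blocks. Theorem \ref{thm:transfer} gives a sequence of lists $(L_0, L_1, \ldots, L_n)$, each obtained from the one before by a transfer. In the first list $L_0 = G$ and the other entries sum to $F$. In the last list $L_j = G$ for some $j$, and the other entries sum to $F'$. The entries in positions $0$ and $j$ are stably equivalent to $G$ throughout, so their genus is never less than $g(G)$.

For $J \subset \{0, j\}$, let $R_J$ be the sum of all the entries $L_i$ with $i \notin J$ and the surface $T_e$, where
\[ e = \sum_{i \in J} \big( g(L_i) - g(G) \big) \geq 0. \]
A transfer does not change $R_J$, because a torus that enters or leaves the positions in $J$ is accounted for by the change in $e$. The first list shows that $R_{\{0\}} = F$, and the last shows that $R_{\{j\}} = F'$. If $j = 0$ we are done. If $j \neq 0$, the last list shows that $R_{\{0\}} = G \cs R_{\{0,j\}}$, and the first shows that $R_{\{j\}} = G \cs R_{\{0,j\}}$. Again $F = F'$.
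\end{proof}

\section{The genus $3$ case} \label{sect:genus3}

\begin{lemma} \label{lemma:small}
Stably equivalent knotted primes of genus at most $2$ are equal.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:dictionary}(3) we may assume that the two primes have the same cores. Let $N$ be the exterior, which is irreducible by Lemma \ref{lemma:prime}.

{\bf Case 1: some core has boundary of genus $2$.} For either surface, the compression body that meets this core has $\bdd_+$ of genus at most $2$ and has a genus $2$ surface in $\bdd_-$. So it is a product. Both surfaces are therefore parallel to the boundary of that core.

{\bf Case 2: every core is bounded by a torus.} The tori $\bdd N$ are incompressible in the cores. They cannot also be incompressible in $N$, since $S^3$ is simply connected. An irreducible orientable manifold with a compressible torus in its boundary is a solid torus, so $N$ is a solid torus. Heegaard splittings of a handlebody are standard \cite{ST1}. Hence both of our unstabilized splitting surfaces are parallel to $\bdd N$.
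\end{proof}

\begin{cor} \label{cor:genus3}
Conjecture \ref{conj:unique} holds for surfaces of genus at most $3$.
\end{cor}

\begin{proof}
Compare two prime decompositions. If either contains no $T_1$, they agree by Corollary \ref{cor:unique}. Otherwise all the knotted primes in both have genus at most $2$. By Corollary \ref{cor:unique} and Lemma \ref{lemma:small} these primes agree. The number of summands $T_1$ is then determined by the genus.
\end{proof}

\section{Counterexamples} \label{sect:examples}

\subsection{Making a surface remember a knot} \label{sub:remember}

Let $K \subset S^3$ be a non-trivial knot, with tubular neighborhood $V$ and exterior $E(K)$. By a theorem of Myers \cite{My}, there is a properly embedded arc $\alpha \subset V$ whose exterior $C$ in $V$ has incompressible boundary. Label $C$ as an inside core. Its exterior $N$ is $E(K)$ with a $1$-handle attached along $\alpha$. Let $E$ be the cocore disk of this handle. Since $\bdd N$ is connected, $N$ is irreducible.

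Any Heegaard surface $P$ of $E(K)$ is the frontier of a regular neighborhood of $\bdd E(K) \cup \Gamma$, for some graph $\Gamma$ attached to $\bdd E(K)$. Choose such a graph, with its ends away from the feet of the $1$-handle. Let $F_P$ be the boundary of a regular neighborhood of $C \cup \Gamma$, and take that neighborhood to be the inside. The outside of $F_P$ is the handlebody bounded by $P$ with one $1$-handle attached, so it is again a handlebody. Thus $F_P$ is a surface of genus $g(P) + 1$ whose only core is $C$. It meets $E$ in one circle. Cutting $N$ along $E$, and capping off the cut surface with two disks, gives back $P$.

\begin{lemma} \label{lemma:remember}
Let $P, Q$ be Heegaard surfaces of $E(K)$.
\begin{enumerate}
\item $F_P$ and $F_Q$ are stably equivalent.
\item If $F_P \cs T_j = F_Q \cs T_k$, then some diffeomorphism of $E(K)$ carries the $j$-fold stabilization of $P$ to the $k$-fold stabilization of $Q$.
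\item If $P$ is not stabilized, then $F_P$ is a knotted prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a case of Lemma \ref{lemma:dictionary}(3).

We next check that every non-separating disk $\Delta \subset N$ is isotopic to $E$. Minimize $\Delta \cap E$, and let $E_\pm \subset \bdd E(K)$ be the two feet of the handle. Suppose $\Delta$ meets $E$. An outermost subdisk of $\Delta$ then meets $\bdd N$ in an arc $w$ with both ends on one foot, say $E_+$. Since $\bdd E(K)$ is incompressible, $w$ and an arc of $\bdd E_+$ cut off a disk in $\bdd E(K)$. By minimality this disk contains $E_-$, and every arc of $\bdd \Delta$ that leaves $\bdd E_-$ ends on $\bdd E_+$. Counting the ends of $w$ as well, $\bdd \Delta$ meets $\bdd E_+$ more often than it meets $\bdd E_-$, which is absurd. So $\Delta$ misses $E$ and is boundary parallel in $E(K)$. As it is non-separating, it cuts off exactly one foot, and so it is isotopic to $E$.

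Now let $F$ be any splitting surface of $N$. Use Theorem \ref{thm:align}(1) to choose an aligned non-separating disk. Cut along it to get a Heegaard surface $\overline{F}$ of $E(K)$. We claim that $\overline{F}$ is independent of the disk, up to diffeomorphism. Any two choices are isotopic, so Theorem \ref{thm:align}(2) applies. Isotopies through aligned disks and eyeglass twists change $\overline{F}$ only by a diffeomorphism. For a bubble pass, let $F_0$ be $F$ with the summand in the bubble removed. The two disks are isotopic through disks aligned with $F_0$. The cut manifold is connected, so both versions of $\overline{F}$ are the same stabilization of $\overline{F_0}$. This proves the claim.

It follows that $\overline{F}$, up to diffeomorphism, depends only on $(N, F)$ up to diffeomorphism. The passage from $F$ to $\overline{F}$ commutes with stabilization, since we can stabilize away from an aligned disk. Finally $\overline{F_P} = P$. Part (2) now follows from Lemma \ref{lemma:dictionary}. If $F_P$ were stabilized then $P$ would be too, so (3) follows from Lemma \ref{lemma:prime}.
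\end{proof}

\subsection{Genus $4$}

\begin{thm} \label{thm:four}
There are distinct prime surfaces $F, F'$ of genus $3$ such that $F \cs T_1 = F' \cs T_1$.
\end{thm}

\begin{proof}
Let $K$ be the $(5,7)$ torus knot, lying on a Heegaard torus $H \subset S^3$. View the complement of neighborhoods of the two core circles of $H$ as $H \times [-1,1]$, with $K \subset H \times \{0\}$, and pick $x \in K$. Let $\tau$ be the lower core circle together with the vertical arc joining it to $x$. Let $\tau'$ be the same for the upper circle.

These are two of the three unknotting tunnels of $K$, and they define genus $2$ Heegaard surfaces $P, P'$ of $E(K)$. Boileau, Rost and Zieschang \cite{BRZ} showed that the three genus $2$ splittings of a $(p,q)$ torus knot exterior are pairwise non-homeomorphic whenever $p \not\equiv \pm 1 \pmod q$ and $q \not\equiv \pm 1 \pmod p$. This applies to $(5,7)$. Neither $P$ nor $P'$ is stabilized, because $K$ is non-trivial. By Lemma \ref{lemma:remember}, $F = F_P$ and $F' = F_{P'}$ are distinct primes of genus $3$.

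The exterior of $K \cup \tau \cup \tau'$ is obtained from $(H - \mathrm{disk}) \times [-1,1]$ by drilling out an arc that lies in the middle level. Such an arc is boundary parallel, so this exterior is a genus $3$ handlebody. The graph $\tau \cup \tau'$ thus defines a Heegaard surface $P''$ of $E(K)$, and $F_{P''}$ is a genus $4$ surface with a handlebody outside.

The region between $F$ and $F_{P''}$ is a collar of $F$ together with a neighborhood of $\tau'$, which is a compression body. So $F_{P''}$ is a genus $4$ Heegaard surface of the genus $3$ handlebody outside $F$. Splittings of handlebodies are standard \cite{ST1}, and hence $F_{P''} = F \cs T_1$. By symmetry $F_{P''} = F' \cs T_1$.
\end{proof}

\begin{cor} \label{cor:four}
Conjecture \ref{conj:unique} fails in every genus $g \geq 4$.
\end{cor}

\begin{proof}
We have $F \cs T_{g-3} = F' \cs T_{g-3}$.
\end{proof}

{\bf Example:} The torus is not used up when it turns $F$ into $F'$. So the sum of $n$ copies of $F$ and a single $T_1$ has at least $n+1$ prime decompositions, obtained by passing the torus from one summand to the next. Without the torus it has just one.

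\subsection{The number of summands, and cancellation}

Let $d(P)$ denote the Hempel distance of a Heegaard surface $P$. We use three known results.
\begin{itemize}
\item (Minsky--Moriah--Schleimer \cite{MMS}) For all $g \geq 2$ and $n$, there is a knot in $S^3$ whose exterior has a genus $g$ Heegaard surface $P$ with $d(P) > n$.
\item (Scharlemann--Tomova \cite{ST2}) If $P, Q$ are Heegaard surfaces of a compact orientable $3$-manifold and $d(P) > 2g(Q)$, then $Q$ is isotopic to a surface obtained from $P$ by stabilizations and boundary stabilizations.
\item (Johnson \cite{Jo}, following Hass--Thompson--Thurston \cite{HTT}) Let $P$ be a Heegaard surface of genus $g \geq 2$ in a compact orientable $3$-manifold with one boundary component, and let $Q$ be its boundary stabilization. Then every common stabilization of $P$ and $Q$ has genus at least $\min\{2g, d(P)/2\}$.
\end{itemize}
Here the boundary stabilization of $P$ is obtained by tubing $P$, along a vertical arc, to a parallel copy of the boundary. In a knot exterior this raises the genus by one.

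\begin{prop} \label{prop:gap}
For every $g \geq 2$ there are stably equivalent knotted primes $X_g$ and $Y_g$, of genus $g+2$ and $g+1$ respectively, such that
\[ X_g \cs T_j \neq Y_g \cs T_{j+1} \quad \text{for all } j \leq g-2. \]
\end{prop}

\begin{proof}
Choose a knot exterior with a genus $g$ Heegaard surface $P$ such that $d(P) > 4g$. Let $Q$ be the boundary stabilization of $P$. Then $P$ is not stabilized, every genus $g$ Heegaard surface is isotopic to $P$, and $P$ and $Q$ have no common stabilization of genus less than $2g$. If $Q$ were stabilized it would be a stabilization of $P$, of genus $g + 1 < 2g$. So $Q$ is not stabilized. By Lemma \ref{lemma:remember}, $X_g = F_Q$ and $Y_g = F_P$ are stably equivalent knotted primes.

Suppose that $X_g \cs T_j = Y_g \cs T_{j+1}$. By Lemma \ref{lemma:remember}(2), the $j$-fold stabilization of $Q$ is the image, under a diffeomorphism, of a stabilization of $P$. Every diffeomorphism of the knot exterior takes $P$ to a genus $g$ Heegaard surface, which is isotopic to $P$. So $P$ and $Q$ have a common stabilization of genus $g + 1 + j$. It follows that $j \geq g - 1$.
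\end{proof}

\begin{cor} \label{cor:length}
For every $k \geq 1$, some surface has two prime decompositions whose lengths differ by $k$.
\end{cor}

\begin{proof}
Choose $j$ with $X_2 \cs T_j = Y_2 \cs T_{j+1}$. Apply this equation $k$ times. It shows that the sum of $k$ copies of $X_2$ with $T_j$ equals the sum of $k$ copies of $Y_2$ with $T_{j+k}$.
\end{proof}

\begin{thm} \label{thm:cancel}
For a surface $G$, the following are equivalent.
\begin{enumerate}
\item For all surfaces $F$ and $F'$, the equation $F \cs G = F' \cs G$ implies $F = F'$.
\item $G$ is minimal.
\end{enumerate}
In particular, none of the knotted primes $X_g$ can be cancelled.
\end{thm}

\begin{proof}
Proposition \ref{prop:cancel} shows that (2) implies (1). Suppose $G$ is not minimal. Then $G \cs T_m = G' \cs T_{m+k}$ for some surface $G'$, some $m \geq 0$ and some $k \geq 1$. Take $g = m + 2$ in Proposition \ref{prop:gap}. Since $X_g$ and $Y_g$ are stably equivalent, there is a largest $j$ for which
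\[ F = X_g \cs T_j \quad \text{and} \quad F' = Y_g \cs T_{j+1} \]
are distinct, and $j \geq m$. Thus $F \cs T_1 = F' \cs T_1$, and both $F$ and $F'$ have $T_m$ as a summand. It follows that
\[ F \cs G = F \cs T_k \cs G' = F' \cs T_k \cs G' = F' \cs G. \qedhere \]
\end{proof}

This completes the proof of the theorem in the introduction. Part (1) is Corollaries \ref{cor:genus3} and \ref{cor:four}. Part (2) is Theorem \ref{thm:transfer} with Corollary \ref{cor:unique}. Part (3) is Corollary \ref{cor:length}, and part (4) is Theorem \ref{thm:cancel}.

\section{Concluding remarks}

A surface has a handlebody outside exactly when it has no outside cores. This property passes to sums and to summands, and all the surfaces of Section \ref{sect:examples} have it. So each of our results holds word for word for handlebody-knots under boundary connected sum.

Nor can Conjecture \ref{conj:unique} be rescued by allowing mirror images or by forgetting which side is which. The proof of Lemma \ref{lemma:remember} makes no use of orientations, and each surface in Theorem \ref{thm:four} bounds a handlebody on one side only.

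What does survive is a stable form of the conjecture. By Corollary \ref{cor:unique}, stable classes of surfaces factor uniquely, and the prime classes correspond to the non-empty core systems that are not split. Within one prime class we have only reduced matters to the Heegaard splittings of one irreducible submanifold of $S^3$. We have not classified those splittings, and so we have not been able to answer either of the following.

\begin{ques}
Does every surface in $S^3$ have only finitely many prime decompositions?
\end{ques}

\begin{ques}
Is there an algorithm that decides whether two surfaces in $S^3$ are isotopic?
\end{ques}

Baroni \cite{Bar} has given such an algorithm in genus $2$. Theorem \ref{thm:four} shows that, from genus $4$ on, it would not be enough to find one prime decomposition of each surface and compare the summands.

\end{document}
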